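\documentclass[10pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\Proj}{\bm{\Pi}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\econst}{\mathrm{e}}

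\title[Concentration of conic intrinsic volumes]{Stretching the ball: \\ A short proof that conic intrinsic volumes concentrate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A22, 60D05. Secondary: 52A40, 90C25.}

\begin{document}

\begin{abstract}
Amelunxen, Lotz, McCoy, and Tropp proved that the intrinsic volumes of a convex cone concentrate around their mean, the statistical dimension. Their theorem accounts for the phase transitions in many random convex programs. The existing proofs use a Steiner formula to transfer the problem to the projection of a random vector, which they then control with a Gaussian functional inequality.

This paper gives a direct proof that needs neither tool. Stretch the unit ball along the cone. The volume of the resulting set is the generating function of the intrinsic volumes, and Cauchy--Schwarz bounds its width. Urysohn's comparison of volume with width, which we prove in a few lines, then dominates the generating function by a binomial one.

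The argument delivers the concentration theorem for every closed convex cone, with better constants. In the approximate kinematic formula, it cuts the width of the transition window by more than half.
\end{abstract}

\maketitle

\section{Motivation}

A convex program with random data often succeeds exactly when a randomly rotated cone misses a fixed cone. Integral geometry expresses the probability of this event in terms of the \emph{intrinsic volumes} of the two cones, but these numbers are rarely computable. The main theorem of Amelunxen, Lotz, McCoy, and Tropp~\cite[Thm.~6.1]{ALMT14} removes the obstacle: the intrinsic volumes of any cone form a probability distribution that is sharply peaked at its mean. Our purpose is to derive this theorem from one elementary comparison between volume and width.

\subsection{Vignette: An ellipsoid}

Let $L$ be a $k$-dimensional subspace of $\R^d$. Dilate $L$ by a factor $a>0$, and leave $L^\perp$ alone. The unit ball becomes an ellipsoid whose volume is $a^k$ times as large. The squared semiaxes of this ellipsoid have average $1-k/d+(k/d)a^2$, so the inequality between the geometric and arithmetic means reads
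\begin{equation}\label{eq:amgm}
a^k \leq \Big(1-\frac kd+\frac kd\,a^2\Big)^{d/2}.
\end{equation}
A convex cone also splits each vector into two orthogonal pieces, so we can repeat the construction with a cone in place of $L$. The stretching map is no longer linear, and the image of the ball is no longer an ellipsoid. Nevertheless, we will see that~\eqref{eq:amgm} survives. The left side becomes the generating function of the intrinsic volumes, and the number $k$ on the right side becomes their mean. An inequality of this form is all that Chernoff's method requires.

\subsection{Notation}

We work in $\R^d$ with $d\geq1$, the Euclidean norm $\norm{\cdot}$, and the closed unit ball $\ball$. The vector $\vct g$ is standard normal, $\vct\theta$ is uniform on the unit sphere, and $\mtx Q$ is a Haar-distributed orthogonal matrix. The \emph{support function} of a nonempty compact set $A$ is $h_A(\vct u):=\max_{\vct x\in A}\ip{\vct x}{\vct u}$.

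All convex cones contain the origin. The \emph{polar} of a cone $C$ is $C^\circ:=\{\vct z:\ip{\vct z}{\vct y}\leq0\text{ for all }\vct y\in C\}$. When $C$ is closed and convex, $\Proj_C(\vct x)$ denotes the point of $C$ closest to $\vct x$. Moreau's decomposition~\cite{Mor62} states that
\begin{equation}\label{eq:moreau}
\vct x=\vct y+\vct z,\quad \vct y\in C,\quad \vct z\in C^\circ,\quad \ip{\vct y}{\vct z}=0
\qquad\Longleftrightarrow\qquad
\vct y=\Proj_C(\vct x),\quad \vct z=\Proj_{C^\circ}(\vct x).
\end{equation}
It follows that $\ip{\vct u}{\vct y}\leq\ip{\Proj_C(\vct u)}{\vct y}$ for $\vct y\in C$, with equality when $\vct y$ is a multiple of $\Proj_C(\vct u)$. Hence
\begin{equation}\label{eq:proj-support}
\norm{\Proj_C(\vct u)}=h_{C\cap\ball}(\vct u).
\end{equation}

\section{Conic geometry and concentration}

This section recalls the definitions, states the theorem of~\cite{ALMT14}, and presents the stronger results that we prove.

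\subsection{Intrinsic volumes and the statistical dimension}

\begin{definition}[Intrinsic volumes]\label{def:vk}
For a polyhedral cone $C\subset\R^d$ and $k=0,\dots,d$, set
\[
v_k(C):=\Prob\big\{\Proj_C(\vct g)\text{ belongs to the relative interior of a face of dimension }k\big\}.
\]
For any other closed convex cone $C$, choose polyhedral cones $C_i$ such that $C_i\cap\ball\to C\cap\ball$ in the Hausdorff metric, and set $v_k(C):=\lim_i v_k(C_i)$.
\end{definition}

\noindent
The limit exists and depends only on $C$; see~\cite[Sec.~6.5]{SW08} or Remark~\ref{rem:limit} below. The numbers $v_k(C)$ are nonnegative and sum to one, so we may introduce a random variable $V_C$ with $\Prob\{V_C=k\}=v_k(C)$. Its mean
\[
\delta(C):=\Expect V_C=\sum_{k=0}^d k\,v_k(C)
\]
is the \emph{statistical dimension} of $C$. A convex cone that is not closed inherits these quantities from its closure.

\subsection{Concentration of intrinsic volumes}

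Here is the result that we set out to reprove.

\begin{theorem}[Concentration of intrinsic volumes {\cite[Thm.~6.1]{ALMT14}}]\label{thm:almt}
For a closed convex cone $C$ and $\lambda\geq0$, put
\[
\omega^2(C):=\min\{\delta(C),\delta(C^\circ)\}
\quad\text{and}\quad
p_C(\lambda):=4\exp\Big(\frac{-\lambda^2/8}{\omega^2(C)+\lambda}\Big).
\]
Then, for integers $k$,
\begin{align*}
k\leq\delta(C)-\lambda+1&\quad\Longrightarrow\quad\Prob\{V_C\geq k\}\geq1-p_C(\lambda);\\
k\geq\delta(C)+\lambda&\quad\Longrightarrow\quad\Prob\{V_C\geq k\}\leq p_C(\lambda).
\end{align*}
\end{theorem}

We obtain it from the conic version of~\eqref{eq:amgm}.

\begin{bigthm}[Binomial bound for intrinsic volumes]\label{thm:main}
Let $C$ be a closed convex cone in $\R^d$, and write $\delta:=\delta(C)$. Then
\begin{equation}\label{eq:main}
\sum_{k=0}^d v_k(C)\,a^k\leq\Big(1-\frac\delta d+\frac\delta d\,a^2\Big)^{d/2}
\quad\text{for all $a>0$.}
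\end{equation}
For each $\lambda>0$, neither $\Prob\{V_C\geq\delta+\lambda\}$ nor $\Prob\{V_C\leq\delta-\lambda\}$ exceeds
\begin{equation}\label{eq:bC}
b_C(\lambda):=\exp\Big(\frac{-\lambda^2}{\min\{4\sigma^2(C)+4\lambda/3,\ d\}}\Big),
\quad\text{where}\quad
\sigma^2(C):=\frac{\delta\,(d-\delta)}{d}.
\end{equation}
\end{bigthm}

\noindent
Section~\ref{sec:conc} contains the proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:almt}. When $d$ is even, the inequality~\eqref{eq:main} has a simple reading:

\begin{quotation}\it
The exponential moments of $V_C/2$ are no larger than those of a binomial variable with $d/2$ trials and the same mean.
\end{quotation}

\subsection{The approximate kinematic formula}

The phase transitions in~\cite{ALMT14} for linear inverse problems and for demixing come from a bound on the probability that two cones share a ray. We prove that bound in the following form.

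\begin{bigthm}[Approximate kinematic formula]\label{thm:kin}
Let $C$ and $K$ be convex cones in $\R^d$, and let $\lambda>0$. Then
\begin{align*}
\delta(C)+\delta(K)\leq d-\lambda&\quad\Longrightarrow\quad\Prob\big\{C\cap\mtx QK\neq\{\vct0\}\big\}\leq\varepsilon;\\
\delta(C)+\delta(K)\geq d+\lambda&\quad\Longrightarrow\quad\Prob\big\{C\cap\mtx QK\neq\{\vct0\}\big\}\geq1-\varepsilon,
\end{align*}
where $\varepsilon$ may be any one of
\[
\text{\rm(i)}\ \ 2\,\econst^{-\lambda^2/(2d)};\qquad
\text{\rm(ii)}\ \ 2\,b_C(\lambda/2)+2\,b_K(\lambda/2);\qquad
\text{\rm(iii)}\ \ 2\,b_C(\lambda),\ \text{provided that $K$ is a subspace.}
\]
\end{bigthm}

\noindent
The proof appears in Section~\ref{sec:kin}. Choice (i) reaches the tolerance $\varepsilon=\eta$ at $\lambda=\sqrt{2d\log(2/\eta)}$. This contains~\cite[Thm.~I]{ALMT14}, which asks for $\lambda=\sqrt{8d\log(4/\eta)}$. Choices (ii) and (iii) contain the two parts of~\cite[Thm.~7.1]{ALMT14}, because $b_C\leq p_C/4$; see~\eqref{eq:compare}.

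\subsection{Contributions}

The main contribution is the proof itself. Section~\ref{sec:related} compares it with earlier arguments and traces the origin of its ingredients.

\begin{itemize}\setlength{\itemsep}{1mm}
\item We derive concentration straight from Definition~\ref{def:vk}. Beyond calculus and elementary probability, the argument takes for granted only Moreau's decomposition and textbook facts about convex sets, the deepest being Blaschke's selection theorem. (Section~\ref{sec:conc} and Appendix~\ref{app:classical})

\item One inequality handles both tails, and it treats a cone and its polar alike. It also yields the formula for $\delta(C)$ in terms of the projection $\Proj_C$, which earlier proofs must establish beforehand. (Section~\ref{sec:pf-main})

\item The bound~\eqref{eq:main} appears to be new, and circular cones show that it is tight up to a factor that stays bounded as $d$ grows. (Section~\ref{sec:discuss})
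\end{itemize}

\section{Concentration from a stretched ball}\label{sec:conc}

Fix a closed convex cone $C\subset\R^d$ and a number $a>0$. The whole argument concerns the map
\begin{equation}\label{eq:T}
\mtx T(\vct x):=a\,\Proj_C(\vct x)+\Proj_{C^\circ}(\vct x)
\end{equation}
and the \emph{stretched ball} $\mtx T(\ball)$. This set is compact because $\mtx T$ is continuous, and it contains the origin.

\subsection{Volume and width}

\begin{lemma}[Volume of the stretched ball]\label{lem:volume}
If $C$ is polyhedral, then
\[
\frac{\vol(\mtx T(\ball))}{\vol(\ball)}=\sum_{k=0}^d v_k(C)\,a^k.
\]
\end{lemma}

\begin{proof}
For each face $F$ of $C$, let $E_F$ be the set of points whose projection onto $C$ lies in the relative interior of $F$. These finitely many Borel sets partition $\R^d$. Each one is invariant under positive scaling, so $\Prob\{\vct g\in E_F\}=\vol(\ball\cap E_F)/\vol(\ball)$.

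Take $\vct x\in E_F$ with Moreau decomposition $\vct x=\vct y+\vct z$. The linear functional $\ip{\vct z}{\cdot}$ is nonpositive on $F$ and vanishes at the relative interior point $\vct y$, so it vanishes on all of $F$. Therefore, $\mtx T$ agrees on $E_F$ with the linear map that dilates the span of $F$ by $a$ and fixes the orthogonal complement. This map has determinant $a^{\dim F}$. Moreover,~\eqref{eq:moreau} gives $\Proj_C(a\vct y+\vct z)=a\vct y$, so $\mtx T$ sends $E_F$ into itself. The sets $\mtx T(\ball\cap E_F)$ are thus disjoint, and
\[
\vol(\mtx T(\ball))=\sum_F a^{\dim F}\vol(\ball\cap E_F)=\vol(\ball)\sum_{k=0}^d v_k(C)\,a^k.\qedhere
\]
\end{proof}

\begin{lemma}[Width of the stretched ball]\label{lem:width}
For each unit vector $\vct u$,
\[
h_{\mtx T(\ball)}(\vct u)^2\leq1+(a^2-1)\norm{\Proj_C(\vct u)}^2.
\]
\end{lemma}

\begin{proof}
Let $\vct x\in\ball$, and write the Moreau decompositions $\vct x=\vct y+\vct z$ and $\vct u=\vct y'+\vct z'$. Then
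\[
\ip{\mtx T(\vct x)}{\vct u}=\ip{a\vct y+\vct z}{\vct y'+\vct z'}
\leq\ip{\vct y}{a\vct y'}+\ip{\vct z}{\vct z'}
\leq\big(a^2\norm{\vct y'}^2+\norm{\vct z'}^2\big)^{1/2}.
\]
The first inequality discards the cross terms, which are nonpositive by polarity. The second is Cauchy--Schwarz, along with $\norm{\vct y}^2+\norm{\vct z}^2\leq1$. To finish, note that $\norm{\vct z'}^2=1-\norm{\vct y'}^2$, and that the support function is nonnegative because $\vct0\in\mtx T(\ball)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

We need two classical inequalities, neither of which involves cones. Appendix~\ref{app:classical} proves both in full.

\begin{lemma}[Urysohn's inequality, mean-square form]\label{lem:urysohn}
Every nonempty compact set $A\subset\R^d$ satisfies
\[
\big(\vol(A)/\vol(\ball)\big)^{2/d}\leq\Expect\big[h_A(\vct\theta)^2\big].
\]
\end{lemma}

\begin{lemma}[Chernoff's bound]\label{lem:chernoff}
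Let $n>0$ and $\mu\in[0,1]$. Suppose that a random variable $X\in[0,n]$ satisfies $\Expect a^X\leq(1-\mu+\mu a^2)^{n/2}$ for all $a>0$. For $\lambda>0$, neither $\Prob\{X\geq n\mu+\lambda\}$ nor $\Prob\{X\leq n\mu-\lambda\}$ exceeds
\[
\exp\Big(\frac{-\lambda^2}{\min\{4n\mu(1-\mu)+4\lambda/3,\ n\}}\Big).
\]
\end{lemma}

Define $\mu:=\Expect\norm{\Proj_C(\vct\theta)}^2$. When $C$ is polyhedral, Lemmas~\ref{lem:volume},~\ref{lem:urysohn}, and~\ref{lem:width}, applied in this order, give
\begin{equation}\label{eq:chain}
\Big(\sum_{k=0}^d v_k(C)\,a^k\Big)^{2/d}
=\Big(\frac{\vol(\mtx T(\ball))}{\vol(\ball)}\Big)^{2/d}
\leq\Expect\big[h_{\mtx T(\ball)}(\vct\theta)^2\big]
\leq1+(a^2-1)\,\mu.
\end{equation}
The inequality between the outer members extends to every closed convex cone. Indeed, along an approximating sequence, the intrinsic volumes converge by definition, and $\mu$ converges because of~\eqref{eq:proj-support}.

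This inequality holds for all $a>0$, and both sides equal one at $a=1$. Their derivatives at $a=1$ must therefore agree, which says that $2\delta(C)/d=2\mu$. In other words,
\begin{equation}\label{eq:metric}
\delta(C)=d\,\Expect\norm{\Proj_C(\vct\theta)}^2.
\end{equation}
Substitute $\mu=\delta(C)/d$ into~\eqref{eq:chain} to reach~\eqref{eq:main}. Lemma~\ref{lem:chernoff}, with $n=d$, supplies the tail bounds.\qed

\subsection{Proof of Theorem~\ref{thm:almt}}

The decomposition~\eqref{eq:moreau} is orthogonal, so~\eqref{eq:metric} implies
\begin{equation}\label{eq:polar}
\delta(C)+\delta(C^\circ)=d.
\end{equation}
Consequently, $\sigma^2(C)=\delta(C)\,\delta(C^\circ)/d\leq\omega^2(C)$, and
\begin{equation}\label{eq:compare}
b_C(\lambda)\leq\exp\Big(\frac{-\lambda^2/4}{\omega^2(C)+\lambda/3}\Big)\leq\frac14\,p_C(\lambda)
\quad\text{for $\lambda>0$.}
\end{equation}
If $k\geq\delta(C)+\lambda$, then $V_C\geq k$ forces $V_C\geq\delta(C)+\lambda$. If $k\leq\delta(C)-\lambda+1$, then $V_C<k$ forces $V_C\leq k-1\leq\delta(C)-\lambda$. By Theorem~\ref{thm:main}, each of these events has probability at most $b_C(\lambda)$. The case $\lambda=0$ is vacuous.\qed

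\subsection{Discussion}\label{sec:discuss}

The proofs are complete, and nothing later depends on the following observations.

First, very little is lost in~\eqref{eq:chain}. Consider the circular cone $C=\{\vct x:x_1\geq\norm{\vct x}\cos\alpha\}$ in dimension $d=2m+2$, where $0<\alpha<\pi/2$. According to~\cite[Prop.~3.4 and App.~D.1]{ALMT14}, we have $\delta(C)=d\sin^2\alpha+O(1)$ and $v_{2j+1}(C)=\frac12\binom mj\sin^{2j}\alpha\,\cos^{2m-2j}\alpha$ for $0\leq j\leq m$. Keeping only the odd terms,
\[
\sum_{k=0}^d v_k(C)\,a^k\geq\frac a2\,\big(\cos^2\alpha+a^2\sin^2\alpha\big)^{d/2-1}.
\]
For fixed $a$ and $\alpha$, the ratio of the two sides of~\eqref{eq:main} thus remains bounded as $d\to\infty$.

Second, the two sides of~\eqref{eq:main} agree to first order at $a=1$, so we may compare their second derivatives there. The outcome is the variance bound $\Var(V_C)\leq2\sigma^2(C)$.

\begin{remark}[Existence of the limit]\label{rem:limit}
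Lemma~\ref{lem:volume} also shows that Definition~\ref{def:vk} is sound, so no Steiner formula is concealed there. By~\eqref{eq:moreau}, the inverse of $\mtx T$ is the map~\eqref{eq:T} with $1/a$ in place of $a$. Computing $\vol(\mtx T(\ball))$ in polar coordinates, we find for polyhedral $C$ that
\[
\sum_{k=0}^d v_k(C)\,a^k=\Expect\norm{\mtx T^{-1}(\vct\theta)}^{-d}
=\Expect\Big[\big(1+(a^{-2}-1)\,h_{C\cap\ball}(\vct\theta)^2\big)^{-d/2}\Big].
\]
For each $a>0$, the right side is a continuous function of $C\cap\ball$ on the class of all closed convex cones. Pointwise convergence of polynomials of degree at most $d$ entails convergence of their coefficients.
\end{remark}

\section{Approximate kinematic bounds}\label{sec:kin}

To pass from concentration to intersection probabilities, we follow~\cite{ALMT14} and quote the exact formula from integral geometry~\cite[Thm.~6.5.6 and p.~261]{SW08}. It plays no part in Section~\ref{sec:conc}.

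\begin{fact}[Conic kinematic formula]\label{fact:kin}
Let $C$ and $K$ be closed convex cones in $\R^d$ that are not both subspaces, and take $V_C$ and $V_K$ independent. Then
\[
\Prob\big\{C\cap\mtx QK\neq\{\vct0\}\big\}=2\,\Prob\big\{V_C+V_K\in\{d+1,d+3,d+5,\dots\}\big\}.
\]
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:kin}]
Two subspaces in random relative position share a ray with probability one or zero, according to whether the sum of their dimensions exceeds $d$. The theorem is clear in that case, which we now exclude.

Suppose that $\delta(C)+\delta(K)\leq d-\lambda$. Taking closures can only enlarge the event in question, so we may assume that both cones are closed. Fact~\ref{fact:kin} yields
\[
\Prob\big\{C\cap\mtx QK\neq\{\vct0\}\big\}\leq2\,\Prob\big\{V_C+V_K\geq\delta(C)+\delta(K)+\lambda\big\}.
\]
To obtain (i), multiply the bounds~\eqref{eq:main} for $C$ and $K$, and use $st\leq((s+t)/2)^2$ to see that
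\[
\Expect a^{V_C+V_K}\leq(1-\mu+\mu a^2)^d,\quad\text{where}\quad\mu:=\frac{\delta(C)+\delta(K)}{2d}.
\]
Then apply Lemma~\ref{lem:chernoff} with $n=2d$. For (ii), one of the two variables must exceed its mean by at least $\lambda/2$, and Theorem~\ref{thm:main} applies to each. For (iii), the variable $V_K$ is constant.

Suppose instead that $\delta(C)+\delta(K)\geq d+\lambda$. A convex cone has the origin in its relative interior only if it is a subspace. Thus, when $C\cap\mtx QK=\{\vct0\}$, the two cones have disjoint relative interiors, and a hyperplane separates them~\cite[Thm.~11.3]{Roc70}. By homogeneity, there is a vector $\vct u\neq\vct0$ such that $\ip{\vct u}{\cdot}$ is nonpositive on $C$ and nonnegative on $\mtx QK$. We conclude that
\[
C\cap\mtx QK=\{\vct0\}\quad\Longrightarrow\quad C^\circ\cap\mtx Q(-K^\circ)\neq\{\vct0\}.
\]
By~\eqref{eq:metric} and~\eqref{eq:polar}, we have $\delta(C^\circ)+\delta(-K^\circ)\leq d-\lambda$, and replacing $(C,K)$ by $(C^\circ,-K^\circ)$ leaves each choice of $\varepsilon$ unchanged. The first implication of the theorem bounds the probability of the event on the right by $\varepsilon$.
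\end{proof}

\noindent
In both halves of the proof, the exceptional event lies inside an event that concerns closed cones. Measurability is therefore not an issue when $C$ or $K$ fails to be closed.

\section{Related work}\label{sec:related}

Two lines of research bear on this paper. The first contains the earlier proofs of concentration. The second represents conic intrinsic volumes by Euclidean volumes.

\subsection{Steiner formulas and Gaussian analysis}

The original proof~\cite[Sec.~6 and App.~E]{ALMT14} begins with the spherical Steiner formula, which writes the law of $\norm{\Proj_C(\vct\theta)}^2$ as a mixture of beta distributions. It compares the tail of $V_C$ with the tail of the mixture by means of a partly numerical estimate for these distributions. An exponential moment inequality, derived from the Gaussian logarithmic Sobolev inequality, then controls the mixture, once through the cone and once through its polar. The identity~\eqref{eq:metric} is also due to~\cite{ALMT14}, where it comes from the Steiner formula.

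McCoy \& Tropp~\cite{MT14} gave the simplest earlier proof that we know. They develop a master Steiner formula and use it to equate the exponential moments of $V_C$ with those of $\norm{\Proj_C(\vct g)}^2$, after a change of parameter. Gaussian functional inequalities then lead to a Bernstein-type tail bound~\cite[Cor.~4.10]{MT14} and to the estimate $\Var(V_C)\leq2\omega^2(C)$~\cite[Thm.~4.5]{MT14}.

Later work builds on the same identity. Fern\'andez-Unzueta, Melbourne \& Palafox-Castillo~\cite{FMP25} combine it with Ehrhard's inequality to get a two-sided subgaussian bound with variance proxy $\Var(V_C)+2\max\{\delta(C),\delta(C^\circ)\}$. This quantity is at least $d$, while~\eqref{eq:bC} gives the proxy $d/2$. Goldstein, Nourdin \& Peccati~\cite{GNP17} and Kabluchko~\cite{Kab26} use Gaussian methods to prove central limit theorems, which our argument does not address.

\subsubsection{Commentary}

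Each of these proofs studies an auxiliary random variable and then converts the findings back into statements about $V_C$. The stretched ball makes the conversion unnecessary, because its volume is already the generating function. The one substantial inequality that remains is Lemma~\ref{lem:urysohn}, which rests on reflecting a segment.

Some parts of the older machinery do have counterparts here. The partition in Lemma~\ref{lem:volume} is the standard one, which goes back at least to McMullen~\cite{McM75}, and the lemma could be deduced from the master Steiner formula. We need only this one instance, where the computation is a determinant. The use of polarity to obtain the second half of Theorem~\ref{thm:kin} is also a familiar device; see~\cite[Sec.~10.3]{ALMT14}.

\subsection{Mixed volumes}

Takemura \& Kuriki~\cite{TK97} showed that the conic intrinsic volumes are, up to explicit factors, the mixed volumes of $C\cap\ball$ and $C^\circ\cap\ball$. Recently, Fu \& Wang~\cite{FW26} applied the Alexandrov--Fenchel inequality to this representation and proved that the sequence $v_k(C)$ is log-concave, in a strengthened form. They do not discuss concentration.

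For Euclidean intrinsic volumes, McMullen~\cite{McM91} bounded the generating function in terms of the mean width. Concentration theorems in that setting appear in~\cite{LMNPT20,AMM22}.

\subsubsection{Commentary}

The papers~\cite{TK97,FW26} are the closest to ours in spirit, since they also attach a Euclidean body to the pair $(C,C^\circ)$. Their body is a Minkowski sum of dilates of $C\cap\ball$ and $C^\circ\cap\ball$. The stretched ball combines the same two pieces quadratically. This change removes the dimensional factors from the volume and makes the squared width linear in $\norm{\Proj_C(\vct u)}^2$. As a result, Urysohn's inequality is enough, and we have no need for the much deeper theorem of Alexandrov and Fenchel.

\appendix

\section{Two classical inequalities}\label{app:classical}

Neither result in this appendix is new. We include the proofs so that the reader can see the entire argument.

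\subsection{Volume and mean-square width}

Lemma~\ref{lem:urysohn} is a weak form of the inequality of Urysohn~\cite{Ury24}. The proof uses Minkowski symmetrization; see~\cite{BGG17} for background on this classical operation.

\begin{proof}[Proof of Lemma~\ref{lem:urysohn}]
Fix a centered ball that contains $A$, and consider the nonempty compact convex subsets of this ball whose volume is at least $\vol(A)$. The convex hull of $A$ is one of them, and its support function is $h_A$. By Blaschke's selection theorem and the continuity of volume~\cite[Sec.~1.8]{Sch14}, this family is compact in the Hausdorff metric. Choose a member $M$ that minimizes $\Expect[h_M(\vct\theta)^2]$, and write $h:=h_M$.

Let $\mtx R$ be the reflection in a hyperplane through the origin, and set $M':=\frac12(M+\mtx RM)$. If a line perpendicular to the hyperplane meets $M$ in a segment $I$, then its intersection with $M'$ contains $\frac12(I+\mtx RI)$, a segment of the same length. Fubini's theorem gives $\vol(M')\geq\vol(M)$, so $M'$ belongs to the family. Since $h_{M'}=\frac12(h+h\circ\mtx R)$, and $\mtx R\vct\theta$ has the same law as $\vct\theta$,
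\[
\Expect\big[h_{M'}(\vct\theta)^2\big]=\Expect\big[h(\vct\theta)^2\big]-\tfrac14\Expect\big[(h(\vct\theta)-h(\mtx R\vct\theta))^2\big].
\]
Minimality and continuity force $h=h\circ\mtx R$. Any two distinct unit vectors are exchanged by some reflection, so $h$ takes a constant value $r$ on the sphere. That is, $M=r\ball$. Therefore, $\vol(A)\leq r^d\vol(\ball)$ and $r^2\leq\Expect[h_A(\vct\theta)^2]$.
\end{proof}

\subsection{Tails from a binomial generating function}

This is the usual calculation for binomial tails~\cite{Hoe63}.

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
If $\mu=0$ or $\mu=1$, letting $a\to\infty$ or $a\to0$ shows that $X=n\mu$ almost surely. Assume that $0<\mu<1$. Put $t:=\lambda/n$, and let $\nu:=\mu+t$ for the upper tail and $\nu:=\mu-t$ for the lower tail. The tail is empty when $\nu\notin[0,1]$, and the cases $\nu\in\{0,1\}$ follow by approaching $\lambda$ from below. So we may take $0<\nu<1$.

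Select $a^2=\nu(1-\mu)/(\mu(1-\nu))$, which exceeds one exactly when $\nu>\mu$. In either case, Markov's inequality bounds the tail probability by
\[
a^{-n\nu}(1-\mu+\mu a^2)^{n/2}=\econst^{-nD(\nu)/2},
\quad\text{where}\quad
D(\nu):=\nu\log\frac\nu\mu+(1-\nu)\log\frac{1-\nu}{1-\mu}.
\]
We have $D(\mu)=D'(\mu)=0$ and $D''(s)=1/(s(1-s))$. Let $W$ have density $2(1-w)$ on $[0,1]$, so that $\Expect W=1/3$, and set $S:=\mu+W(\nu-\mu)$. Then
\[
D(\nu)=\frac{t^2}2\,\Expect\Big[\frac1{S(1-S)}\Big]
\geq\frac{t^2/2}{\Expect[S(1-S)]}
\geq\frac{t^2/2}{\min\{\mu(1-\mu)+t/3,\ 1/4\}}.
\]
The identity is Taylor's formula with integral remainder, and the first inequality is Jensen's. The last one holds because $s(1-s)$ is $1$-Lipschitz and at most $1/4$ on $[0,1]$. Multiply by $n/2$ and substitute $t=\lambda/n$.
\end{proof}

\begin{thebibliography}{LMNPT20}

\bibitem[ALMT14]{ALMT14}
D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp.
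Living on the edge: Phase transitions in convex programs with random data.
\emph{Inf. Inference}, 3:224--294, 2014. arXiv:1303.6672.

\bibitem[AMM22]{AMM22}
H.~Aravinda, A.~Marsiglietti, and J.~Melbourne.
Concentration inequalities for ultra log-concave distributions.
\emph{Studia Math.}, 265:111--120, 2022. arXiv:2104.05054.

\bibitem[BGG17]{BGG17}
G.~Bianchi, R.~J. Gardner, and P.~Gronchi.
Symmetrization in geometry.
\emph{Adv. Math.}, 306:51--88, 2017.

\bibitem[FMP25]{FMP25}
M.~Fern\'andez-Unzueta, J.~Melbourne, and G.~Palafox-Castillo.
On convex functions of Gaussian variables.
arXiv:2510.06676, 2025.

\bibitem[FW26]{FW26}
H.~Fu and S.~Wang.
Log-concavity of conic intrinsic volumes.
arXiv:2607.17278, 2026.

\bibitem[GNP17]{GNP17}
L.~Goldstein, I.~Nourdin, and G.~Peccati.
Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula.
\emph{Ann. Appl. Probab.}, 27:1--47, 2017.

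\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[Kab26]{Kab26}
Z.~Kabluchko.
Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones.
arXiv:2611.39126, 2026.

\bibitem[LMNPT20]{LMNPT20}
M.~Lotz, M.~B. McCoy, I.~Nourdin, G.~Peccati, and J.~A. Tropp.
Concentration of the intrinsic volumes of a convex body.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2266. Springer, 2020.

\bibitem[McM75]{McM75}
P.~McMullen.
Non-linear angle-sum relations for polyhedral cones and polytopes.
\emph{Math. Proc. Cambridge Philos. Soc.}, 78:247--261, 1975.

\bibitem[McM91]{McM91}
P.~McMullen.
Inequalities between intrinsic volumes.
\emph{Monatsh. Math.}, 111:47--53, 1991.

\bibitem[Mor62]{Mor62}
J.~J. Moreau.
D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires.
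\emph{C. R. Acad. Sci. Paris}, 255:238--240, 1962.

\bibitem[MT14]{MT14}
M.~B. McCoy and J.~A. Tropp.
From Steiner formulas for cones to concentration of intrinsic volumes.
\emph{Discrete Comput. Geom.}, 51:926--963, 2014. arXiv:1308.5265.

\bibitem[Roc70]{Roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem[Sch14]{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition. Cambridge University Press, 2014.

\bibitem[SW08]{SW08}
R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem[TK97]{TK97}
A.~Takemura and S.~Kuriki.
Weights of $\bar\chi^2$ distribution for smooth or piecewise smooth cone alternatives.
\emph{Ann. Statist.}, 25:2368--2387, 1997.

\bibitem[Ury24]{Ury24}
P.~S. Urysohn.
Mean width and volume of convex bodies in $n$-dimensional space (in Russian).
\emph{Mat. Sb.}, 31:477--486, 1924.

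\end{thebibliography}

\end{document}
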